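\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Ann}{\mathop{\rm Ann}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}

\title{Fine gradings of matrix algebras by groups with cyclic commutator subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

The gradings of $M_n(\C)$ whose nonzero components all have dimension one are described by projective representation theory. If $G$ is the support of such a grading, the graded algebra is a twisted group algebra $\C^cG$. A class $[c]\in H^2(G,\C^\times)$ for which $\C^cG$ is simple is called nondegenerate, and a finite group carrying such a class is of central type. Two nondegenerate classes give the same grading, up to a renaming of the degrees, exactly when they lie in one orbit of $\Aut(G)$. We write $o(G)$ for the number of these orbits.

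It is classical that $o(G)=1$ when $G$ is abelian. Aljadeff, Haile and Natapov \cite[Theorem 18]{AHN} proved that $o(G)=1$ for the groups on their list $\Lambda$, that is, for the projective bases of central division algebras \cite{AHN1,N}. These groups are nilpotent and have cyclic commutator subgroup. Each Sylow subgroup is the product of an abelian group of central type, subject to an exponent bound, and at most one group from two explicit families. Ginosar and Schnabel \cite{GS} showed that $o(G)$ can exceed $1$, and asked for a classification of the orbits \cite[Problem 2]{GS}.

We solve this problem for every group of central type with cyclic commutator subgroup. Such a group is nilpotent, so it is enough to consider $p$-groups. In section two we attach to a nondegenerate class a symplectic abelian group $A$ with two marked elements. In section three we prove a Witt extension theorem for these objects, and we compare the power maps of $G$ and $A$.

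Section four contains the main result, Theorem~\ref{main}. The heights of the marked elements trace out a finite weighted subtree of the tree of $SL_2(\Q_p)$, and we give a closed formula for $o(G)$ in terms of this subtree. The formula holds for all primes, including $2$, and it gives a necessary and sufficient condition for transitivity. The theorem of Aljadeff, Haile and Natapov follows, with the exponent bounds removed. In that case the subtree has at most one edge.

In the last section we find the exact range in which the commutator subgroup alone forces transitivity (Theorem~\ref{range}). For a finite abelian group $N$, one has $o(G)=1$ for every group of central type with $G'\cong N$ if and only if $N$ is cyclic and its order $\prod p^{k_p}$ satisfies
\begin{equation}\label{bounds}
k_2\le4,\qquad k_p\le1\ \text{ for }p\equiv1\ (\mathrm{mod}\ 3),\qquad k_p\le2\ \text{ for the other odd }p.
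\end{equation}
For each $p$, the number $o(G)$ is unbounded on $p$-groups with cyclic commutator subgroup. We do not compute $o(G)$ when $G'$ is not cyclic.

Several of the tools are familiar. The function $F$ of section two is a form of the one-cocycle studied by Ben David and Ginosar \cite{BG}. The passage from $G$ to $H/N$ is Clifford theory, and it parallels symplectic reduction of Lie algebras \cite{BC}. The use of heights comes from Ulm's theorem, and cancellation by transvections is the usual argument for Witt's theorem. The triples of lattices in our formula reflect Tu's theorem \cite{T} that a finite intersection of maximal orders in $M_2(\Q_p)$ is an intersection of three of them.

\section{Symplectic data.}

Let $G$ be a finite group whose commutator subgroup $N=\langle z\rangle$ is cyclic of order $q>1$. Put $R=\Z/q$, $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\zeta=\ee(1/q)$. We write $[a,b]=aba^{-1}b^{-1}$. Abelian groups are usually written additively, and $X[m]$ is the $m$-torsion of $X$.

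Given a class $[c]$, let $\tilde G$ be the group of nonzero homogeneous elements of $\C^cG$. A tilde denotes a lift of an element or the preimage of a subgroup. A \emph{base} is a lift $u$ of $z$ with $u^q=1$, so that $\tilde N=\C^\times\times\langle u\rangle$. Define $F,\chi:G\to R$ by
\[
\tilde a u\tilde a^{-1}=\zeta^{F(a)}u^{\chi(a)} .
\]
These automorphisms of $\tilde N$ commute, since $\tilde N$ is abelian and contains $\tilde G'$. Hence
\[
F(ab)=F(b)+\chi(b)F(a)=F(ba).
\]

Let $e_0$ be the primitive idempotent of $\C[u]$ with $ue_0=e_0$. Then $u$ acts on $\tilde a^{-1}e_0\tilde a$ by $\zeta^{F(a)}$. The sum of the conjugates of $e_0$ is central, so $F$ is onto if $c$ is nondegenerate.

Suppose $F$ is onto, and choose $x$ with $F(x)=1$. Put $\varepsilon=\chi(x)-1$ and $H=F^{-1}(0)$, and define $g:G\to R$ by $[x,a]=z^{g(a)}$. Thus $g(z)=\varepsilon$ and $g(ab)=g(a)+\chi(a)g(b)$.

\begin{lem}\label{basic}
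(a) We have $\chi=1+\varepsilon F$, and $G$ is nilpotent.

(b) For all $a,b\in G$ we have $[a,b]=z^{F(a)g(b)-F(b)g(a)}$.

(c) The group $H$ is abelian and $\tilde N$ is central in $\tilde H$. Write $[\tilde h,\tilde h']=\ee(\omega(h,h'))$. Then $c$ is nondegenerate if and only if the alternating form $\omega:H\times H\to\Q/\Z$ has radical $N$.
\end{lem}

\begin{proof}
(a) The formula is $F(xa)=F(ax)$. Thus $1+\varepsilon i$ is a unit for every $i\in R$. So $\varepsilon$ is nilpotent, and hence so is $G$.

(b) Put $\delta(a,b)=[\tilde a,\tilde b]$ and write the $G$-module $\tilde N$ additively. Expanding $\delta(ab,y)$ directly, and again after substituting $ab=[a,b]ba$, gives
\[
(a-1)\delta(b,y)+(b-1)\delta(y,a)+(y-1)\delta(a,b)=0 .
\]
The $\C^\times$-component of $(a-1)(tu^m)$ is $\zeta^{mF(a)}$. Take $y=x$ and read off this component.

(c) The first sentence follows from (a) and (b). The conjugates of $e_0$ sum to $1$, so $\C^cG$ is simple if and only if $e_0\C^cGe_0$ is. This corner is a twisted group algebra of $H/N$ with commutator form $\omega$.
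\end{proof}

By (a), $o(G)$ is the product of the numbers $o(G_p)$ over the Sylow subgroups. From now on $G$ is a $p$-group, $q=p^k$, and $c$ is nondegenerate.

We call $G$ \emph{exceptional} if $p=2$, $k\ge2$ and $\varepsilon\notin4R$. Otherwise $G$ is \emph{ordinary}. This depends only on $G$, because $[G,N]=\langle z^\varepsilon\rangle$. Replacing $u$ by $\zeta^mu$ multiplies $F$ by $1-m\varepsilon$.

In the exceptional case we may therefore assume $\varepsilon=2$, and we always do. Then $1+2F$ identifies $G/H$ with $(\Z/2q)^\times=\langle-1\rangle\times\langle5\rangle$.

In the ordinary case we represent $\varepsilon$ by an integer divisible by $p$, and by $4$ if $p=2$. Put $\kappa=1+\varepsilon$ and $[i]=[i]_\kappa=1+\kappa+\dots+\kappa^{i-1}$. Then $F(x^i)=[i]$ and $[i]/i$ is a $p$-adic unit, so $x$ generates $G/H$. For any $\kappa\equiv1\pmod p$ and $m=p^j$ we have
\begin{equation}\label{sum}
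\sum_{l<m}[l]_\kappa=\sum_{i\ge0}\binom m{i+2}(\kappa-1)^i\equiv\binom m2\pmod m .
\end{equation}

In both cases an element $\tilde a$ with $F(a)=i$ acts on $\tilde H$ as
\[
\sigma(i,\beta):\ \tilde h\mapsto\ee(\beta(h))\,u^{ig(h)}\,\tilde h ,
\]
where $\beta:H\to\Q/\Z$ is a character with $\beta(z)=i/q$. An element $h\in H$ acts as $\sigma(0,\omega(h,\cdot))$, so every such $\beta$ occurs. One computes
\begin{equation}\label{compose}
\sigma(i,\beta)\sigma(i',\beta')=\sigma(i+i'+\varepsilon ii',\ \beta+\beta'+ii'g/q).
\end{equation}
Put $\theta=0$ for odd $p$ and $\theta=q/2$ for $p=2$. By (\ref{sum}),
\begin{equation}\label{qth}
\sigma(1,\beta)^q=\sigma(0,\ q\beta+\theta g/q).
\end{equation}

\begin{lem}\label{onto}
We have $g(H)=R$. Hence $v=(F,g)$ maps $G$ onto $V=R^2$, and its fibres are the cosets of the center $Z$ of $G$.
\end{lem}

\begin{proof}
The reduction of $g$ modulo $p$ is a homomorphism. It vanishes on $x$, and it is nonzero by Lemma~\ref{basic}(b). This settles the ordinary case.

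Suppose $G$ is exceptional and $g(H)=2R$. Then $H=NZ$, where $Z=H\cap g^{-1}(0)$ is central. Take $b$ with $F(b)=2$. Since $x$ and $b$ generate $G/H$, the value $g(b)$ is odd. The character $e\mapsto[\tilde b,\tilde e]$ of $Z$ is trivial on $Z\cap N=\langle z^{q/2}\rangle$. After multiplying $b$ by an element of $Z$ we may therefore assume that it is trivial.

Write $b^{q/2}=z^me$ with $e\in Z$. Then $\tilde b$ commutes with $u^m$, so $2m=0$ and $g(b^{q/2})=0$. But $g(b^{q/2})=[q/2]_5\,g(b)\ne0$, a contradiction.

The last assertion follows from Lemma~\ref{basic}(b) and the rule $v(ab)=v(a)+\chi(a)v(b)$.
\end{proof}

\begin{lem}\label{unique}
The quadruple $(H,z,g|_H,\omega)$ determines the central extension $\tilde G$ up to isomorphism.
\end{lem}

\begin{proof}
Take two extensions with the same quadruple. We may identify their groups $\tilde H$, and after twisting by a character of $H$ also their bases. Primes will refer to the second extension.

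In the ordinary case choose $\tilde x,\tilde x'$ inducing the same $\sigma(1,\beta)$. Their $q$-th powers differ by an element of $\tilde N$ fixed by this automorphism, hence by a scalar. Rescale $\tilde x'$ to make the powers equal. The two extensions now have the same presentation.

In the exceptional case choose $\tilde a,\tilde a'$ with $F=-1$ inducing the same automorphism $\sigma_a$. Likewise choose $\tilde b,\tilde b'$ with $F=2$ inducing $\sigma_b$. As before we arrange that $\tilde a^2=\tilde a'^2$. Write
\[
[\tilde a',\tilde b']=tu^m[\tilde a,\tilde b],\qquad \tilde b'^{q/2}=\nu\tilde b^{q/2},\qquad t\in\C^\times,\ \nu\in\tilde N .
\]
Comparing $[\tilde a^2,\tilde b]$ in the two groups gives $t^2=\zeta^m$. Comparing $[\tilde a,\tilde b^{q/2}]$ gives
\[
\sigma_a(\nu)\nu^{-1}=\prod_{l<q/2}\sigma_b^l(tu^m).
\]
Since $\sigma_b$ fixes $\nu$, the left side is a scalar. Hence $[q/2]_5\,m=0$ in $R$, and $m$ is even. It follows that $tu^m=\zeta^{-l}u^{-2l}=\sigma_a(u^l)u^{-l}$ for some $l$.

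Multiplying $\tilde b'$ by $u^{-l}$ makes the two commutators equal. Then $\sigma_a$ fixes $\nu$, so $\nu$ is a scalar, which we remove by rescaling. Again the presentations agree.
\end{proof}

A \emph{datum} $(A,\omega,z,w)$ consists of a finite abelian $p$-group $A$, a nondegenerate alternating form $\omega:A\times A\to\Q/\Z$, and a basis $z,w$ of a subgroup $W\cong R^2$. We define $v=(f,g):A\to V$ by
\[
\omega(a,z)=f(a)/q,\qquad\omega(w,a)=g(a)/q ,
\]
and we require that $\varepsilon=g(z)$ lie in $pR$. The map $v$ is onto with kernel $W^\perp$, and $v(z)=(0,\varepsilon)$, $v(w)=(\varepsilon,0)$. We again write $N=\langle z\rangle$. The words ordinary and exceptional refer to $\varepsilon$ as above.

\begin{prop}\label{datum}
(a) Every nondegenerate class with a base has a datum in which $z^\perp=H$, $W^\perp=Z$, and $\omega$ and $g$ restrict to the given maps on $H$. In the ordinary case one can arrange that, for some $x_0\in A$ with $v(x_0)=(1,0)$,
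\begin{equation}\label{model}
xhx^{-1}=h+g(h)z\quad(h\in H),\qquad x^q=qx_0+\theta w .
\end{equation}

(b) Every ordinary datum arises in this way.
\end{prop}

\begin{proof}
(a) Let $\tilde x$ act as $\sigma(1,\beta)$. Choose $h_0\in H$ with $\omega(h_0,\cdot)=q\beta$. Then $q\beta(h_0)=0$, so after changing $h_0$ by an element of $N$ we have $\beta(h_0)=0$. Form $A$ by adjoining to $H$ an element $x_0$ with $qx_0=h_0$, and put $\omega(x_0,h)=\beta(h)$. The resulting form is nondegenerate, $z^\perp=H$ and $H^\perp=N$.

Choose $w\in A$ with $\omega(w,\cdot)=g/q$ on $H$. It is unique modulo $N$, and $qw\in N$. We must show that $qw=0$.

In the ordinary case (\ref{qth}) gives $x^q=qx_0+\theta w+nz$ for some $n$. Since $\tilde x$ commutes with $\tilde x^q$, both $\beta$ and $g$ vanish on $x^q$. With $\gamma=\omega(w,x_0)$ this says
\[
n/q=\theta\gamma,\qquad q\gamma+\varepsilon n/q=0 .
\]
So $(q+\varepsilon\theta)\gamma=0$. As $(q+\varepsilon\theta)/q$ is a $p$-adic unit, $q\gamma=0$. Change $w$ by an element of $N$ to get $\gamma=0$. Then $n=0$. Also $qw$ is orthogonal to $x_0$, so $qw=0$.

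In the exceptional case let $\tilde a$ act as $\sigma(-1,\omega(a_0,\cdot))$ with $a_0\in A$. By (\ref{compose}), $a^2=2a_0+w+nz$ for some $n$. This element is orthogonal to $a_0$. Hence $\omega(a_0,qw)=0$, and $qw=0$.

Finally $W\cong R^2$, because $g(H)=R$.

(b) Put $H=z^\perp$, and let $\tilde H$ be the central extension with commutator form $\omega$. Choose a base $u$ and an element $x_0$ with $v(x_0)=(1,0)$. By (\ref{qth}), the $q$-th power of $\sigma=\sigma(1,\omega(x_0,\cdot))$ is conjugation by a lift of $qx_0+\theta w\in H$. This lift is fixed by $\sigma$. So we can form the corresponding cyclic extension $\tilde G$. Its class is nondegenerate by Lemma~\ref{basic}(c).
\end{proof}

\section{Power relations.}

Let $X$ be a finite $p$-group and $N$ a subgroup containing $X'$. Let $v$ be a surjective homomorphism from $X$ with central kernel. Put
\[
\Sigma_j(X)=\{(v(a),a^{p^j}) : a\in X,\ a^{p^j}\in N\},\qquad j\ge0 .
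\]
This applies to $A$. It also applies to $G$, if $V$ is given the group law
\[
v\circ v'=v+(1+\det(v,v(z)))\,v' .
\]
In both cases we identify $N$ with $R$, so that $\Sigma_j\subseteq V\times R$.

\begin{lem}\label{match}
Let $(X_1,N,v_1)$ and $(X_2,N,v_2)$ be as above, where $v_1,v_2$ have the same image and have kernels $Z_1,Z_2$. Suppose that $\Sigma_j(X_1)=\Sigma_j(X_2)$ for all $j$. Suppose also that $[a_1,b_1]=[a_2,b_2]$ whenever $v_1(a_1)=v_2(a_2)$ and $v_1(b_1)=v_2(b_2)$.

Then there is a homomorphism $\phi:X_1\to X_2$ that is the identity on $N$ and satisfies $v_2\phi=v_1$. It can be taken bijective if $Z_1\cong Z_2$, or if $X_1$ and $X_2$ are isomorphic abelian groups.
\end{lem}

\begin{proof}
Lift a basis of $X_1/N$, with orders $m_i$, to elements $a_i$. Choose $b_i\in X_2$ with $v_2(b_i)=v_1(a_i)$ and $b_i^{m_i}=a_i^{m_i}$. The case $j=0$ says that $v_1=v_2$ on $N$. So $a_i\mapsto b_i$ respects the power and commutator relations, and it defines $\phi$. In the same way we obtain $\psi:X_2\to X_1$.

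Suitable powers of $\psi\phi$ and $\phi\psi$ are idempotent. They give decompositions $X_i=I_i\times K_i$ with $N\subseteq I_i$ and $K_i\subseteq Z_i$. Moreover $\phi$ maps $I_1$ isomorphically onto $I_2$, and $I_1\cap Z_1$ onto $I_2\cap Z_2$. Under either hypothesis, cancellation for finite abelian groups gives $K_1\cong K_2$. Redefine $\phi$ on $K_1$ by such an isomorphism.
\end{proof}

For a datum we regard $V$ as the dual of $W$, by $\langle v(a),y\rangle/q=\omega(a,y)$. Put $W_j=W\cap p^jA$ and $N_j=N\cap p^jA$. Since $A[p^j]^\perp=p^jA$, the group $v(A[p^j])$ is the annihilator of $W_j$. For the same reason $f(A[p^j])=\Ann(N_j)$. If $p^ja=nz$, then $nf(a)=0$. Applying this to a generator of $N_j$ gives
\begin{equation}\label{iso}
\{(f,n):((f,g),n)\in\Sigma_j(A)\}=\Ann(N_j)\times N_j .
\end{equation}

\begin{prop}\label{witt}
Two data with the same $q$, the same sets $\Sigma_j$ and isomorphic groups $W^\perp$ are isomorphic.
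\end{prop}

\begin{proof}
Call the groups $A$ and $A'$, and identify their subgroups $W$ by the given bases. By Lemma~\ref{match}, $A\cong A'$ as groups. Put
\[
\mathcal L=\{(v(a),p^ja):p^ja\in W\}\subseteq V\times W ,
\]
and define $\mathcal L'$ likewise. The quadratic form $\langle v,y\rangle$ vanishes on $\mathcal L$, and $|\mathcal L|=|W_j|\,|v(A[p^j])|=q^2$. So $\mathcal L$ is its own orthogonal, and the same holds for $\mathcal L'$.

We claim that $\mathcal L=\mathcal L'$. Both meet $V\times N$ in $\Sigma_j$. Taking orthogonals gives $\mathcal L+V_0=\mathcal L'+V_0$, where $V_0\subseteq V$ is the annihilator of $z$. So $\mathcal L$ and $\mathcal L'$ have the same image in the cyclic group $W/N$. Let $(v,y)\in\mathcal L$ generate this image, and choose $v_0\in V_0$ with $(v+v_0,y)\in\mathcal L'$. Isotropy gives $\langle v_0,y\rangle=0$. Hence $(v_0,0)$ is orthogonal to $\mathcal L'$ and so belongs to it. Thus $(v,y)\in\mathcal L'$, and the claim follows.

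Lemma~\ref{match}, with $W$ in place of $N$, now gives a homomorphism $\phi:A\to A'$ that fixes $W$ and preserves $v$. The form $\omega-\phi^*\omega'$ descends to $\bar A=A/W$. Write it as $b(a,a')-b(a',a)$ with $b$ bilinear on $\bar A$. Let $\mathcal H$ be the hyperbolic group $\bar A\oplus{\rm Hom}(\bar A,\Q/\Z)$. Then
\[
a\mapsto(\phi(a),\bar a,b(\cdot,\bar a))
\]
is an isometric embedding of $A$ in $A'\perp\mathcal H$. The complement of its image is isomorphic to $\mathcal H$ as a group, and hence isometric to it. We obtain an isometry $A\perp\mathcal H\to A'\perp\mathcal H$ fixing $W$.

We cancel $\mathcal H$ one hyperbolic plane at a time. It suffices to show that the isometries fixing $W$ are transitive on the pairs $(e,e')$ in $W^\perp[m]$ with $\omega(e,e')=1/m$. Let $\{\,,\}$ denote $m\omega$, with values in $\Z/m$. For $y\in W^\perp[m]$ the transvections $a\mapsto a+i\{a,y\}y$ are isometries fixing $W$.

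Let $(e_1,e_1')$ be a second pair. If $\{e,e_1\}$ is a unit, a transvection along $e_1-e$ takes $e$ to $e_1$. Otherwise we pass through one of $e'$, $e_1'$, $e'+e_1'$ that has unit product with both. So assume $e=e_1$. If $\{e',e_1'\}$ is a unit, a transvection along $e_1'-e'$ takes $e'$ to $e_1'$ and fixes $e$. Otherwise we pass through $e'+e$.
\end{proof}

We next compare $G$ with $A$. For $p=2$ two kinds of ordinary datum need separate attention. They are
\begin{align*}
\text{type I:}&\quad\Sigma_k(A)=V\times0,\\
\text{type II:}&\quad\Sigma_k(A)=\{((f,g),\tfrac q2g):f\text{ even}\}.
\end{align*}

\begin{prop}\label{compare}
Let $G$ be ordinary and let $A$ be as in (\ref{model}). Then $\Sigma_j(G)=\Sigma_j(A)$ for all $j$, with the following two exceptions for $p=2$ and $j=k$.

(a) In type I, $\Sigma_k(G)=\{((f,g),0):f\text{ even}\}$.

(b) In type II, $\Sigma_k(G)=\Sigma_k(A)\cup\{((f,g),0):f\text{ odd}\}$.
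\end{prop}

\begin{proof}
Put $m=p^j$. For $b=hx^i$ with $h\in H$ and $0\le i<q$, put $a=h+ix_0$. Then $v(b)=([i],g(h))$ and $v(a)=(i,g(h))$. The conditions $b^m\in H$ and $ma\in H$ both mean that $q$ divides $im$. When they hold, (\ref{model}) gives
\[
b^m=ma+\Big(\sum_{l<m}[il]\Big)g(h)z+\frac{im}q\,\theta w .
\]
We have $[il]=[i][l]_{\kappa^i}$. So by (\ref{sum}), $b^m=ma$ for odd $p$, and
\[
b^m=ma+\tfrac{im}2\,(w+g(h)z)\qquad\text{for }p=2 .
\]

If $p=2$ and $j<k$, then $i$ is even, and we put $b^\flat=a+\frac i2(w+g(h)z)$. Otherwise we put $b^\flat=a$. The map $b\mapsto b^\flat$ is a bijection from $\{b:b^m\in H\}$ to $\{a:ma\in H\}$, since it commutes with translation by $Z$ and is bijective modulo $Z$. We have $b^m=mb^\flat$, unless $p=2$, $j=k$ and $i$ is odd. In that case
\[
b^q=qa+y_a,\qquad\text{where } y_a=\tfrac q2(w+g(a)z).
\]

We claim that $v(b)-v(b^\flat)\in\varepsilon V[m]$ whenever $b^m\in N$. For $j\ge k$ this holds because $[i]\equiv i\pmod\varepsilon$. For odd $p$ it holds because $[i]\equiv i\pmod{\varepsilon i}$.

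Let $p=2$ and $j<k$. Then $[i]\equiv i+\varepsilon i/2\pmod{\varepsilon i}$, which deals with the first coordinate. The second coordinates differ by $\varepsilon ig(h)/2$. This lies in $\varepsilon R[m]$ unless $g(h)$ is odd and $i$ has order exactly $m$ in $R$. In that case $mb^\flat=nz$ gives $in=0$, so $m$ divides $n$. Then $mg(b^\flat)=\varepsilon n\in2mR$, which is impossible since $g(b^\flat)$ is odd and $m<q$. This proves the claim.

Adding an element of $W[m]$ to $b^\flat$ changes $v(b^\flat)$ by an arbitrary element of $\varepsilon V[m]$. It does not change $mb^\flat$, nor $y_a$ in the odd case. This gives one inclusion between the sets to be compared. On both sides each pair comes from exactly $|Z[m]|$ elements, so the inclusion is an equality. We conclude that $\Sigma_j(G)=\Sigma_j(A)$, except possibly for the pairs with $f$ odd when $p=2$ and $j=k$. In $\Sigma_k(G)$ these pairs are the $(v(a),qa+y_a)$ with
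\begin{equation}\label{odd}
f(a)\text{ odd},\qquad qa+y_a\in N .
\end{equation}
Pairing with $a$ shows that $qa+y_a=0$ for such $a$. There are two cases.

\medskip{\bf (I)} Suppose $N_k=0$. Then $\Sigma_k(A)=v(A[q])\times0$, and there is $a_0\in A[q]$ with $f(a_0)=1$. In type I, pairing with an element of $A[q]$ with $v=(0,1)$ shows that (\ref{odd}) has no solution.

Otherwise $v(A[q])$ is spanned modulo $2$ by $v(a_0)$. Put $w'=w+g(a_0)z$, which generates $W\cap a_0^\perp$. Then $\frac q2w'$ is orthogonal to every $a$ with $qa\in W$. For $qa=0$ this is the preceding remark. For $qa\ne0$, the element $qa$ is a multiple of $w'$, so $\frac q2w'$ is a multiple of $qa$. Hence $\frac q2w'=qe$ for some $e\in Z$.

Now (\ref{odd}) holds if and only if $f(a)$ is odd and $a+e\in A[q]$. So $\Sigma_k(G)=\Sigma_k(A)$.

\medskip{\bf (II)} Suppose $N_k\ne0$. By (\ref{iso}), $f$ is even on $\Sigma_k(A)$. If (\ref{odd}) has no solution, then $\Sigma_k(G)=\Sigma_k(A)$.

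Suppose $a$ is a solution. Pairing $qa+y_a=0$ with any $a'$ such that $qa'=nz$ gives $n=\frac q2g(a')$. Since $N_k\neq0$, one such $a'$ has $g(a')$ odd. Also $2a\in A[q]$. The vectors $v(a')$ and $v(2a)$ generate the subgroup of $V$ where $f$ is even, so we are in type II.

Conversely, assume type II, so that $v(A[q])=2V$. Take $(f,g)$ with $f$ odd. The element $y=\frac q2(w+gz)$ is orthogonal to $A[q]$, so $y=qa$ for some $a$. Pairing with an $a'$ such that $qa'=\frac q2z$ shows that $f(a)$ is odd. Pairing with $a$ shows that $g(a)\equiv g\pmod2$. After changing $a$ by an element of $A[q]$ we have $v(a)=(f,g)$, and $a$ solves (\ref{odd}).
\end{proof}

The coordinates $v'$ and $v$ belonging to two based classes on $G$ differ by an element of $SL_2(R)$. Indeed, Lemma~\ref{basic}(b) holds for both, so each coordinate of $v'(a)$ is the exponent of a commutator of $a$ with a fixed element, and this is linear in $v(a)$. We use this to compare the sets $\Sigma_j$ of different classes.

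\begin{cor}\label{indep}
For ordinary $G$, the sets $\Sigma_j(A)$ do not depend on the based class. If one class is of type I or II, then all are of that type, and they all have the same $F$ modulo $2$.
\end{cor}

\begin{proof}
We need only consider $p=2$ and $j=k$. Type II is the only case in which $\Sigma_k(G)$ is not a subgroup of $V\times R$. In that case the pairs with nonzero last entry determine $F$ modulo $2$, and hence $\Sigma_k(A)$.

In type I, $\Sigma_k(G)$ again determines $F$ modulo $2$, and $|A[q]|=q^2|Z[q]|$. A second class of neither type would have $|A'[q]|=q^2|Z[q]|/2$. This is impossible, because $A$ and $A'$ are symplectic and so both orders are squares.
\end{proof}

\section{The number of orbits.}

Fix a nondegenerate class on $G$ and a datum for it. Write $W=P_0/qP_0$ with $P_0=\Z_p^2$, and lift $z$ to $P_0$. Let $P_j$ be the preimage of $W_j$, so that $pP_j\subseteq P_{j+1}\subseteq P_j$. The rule
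\[
\omega_j(p^ja,y)=\omega(a,y)\qquad(p^ja,\ y\in W_j)
\]
defines an alternating form on $W_j$, and hence on $P_j$. Let $p^{t_j}$ be its order. Its radical in $P_j$ is $p^{t_j}P_j$, and this contains $qP_0$. Let $L_j$ be the scalar multiple of $P_j$ in which $z$ is a primitive vector.

The lattices of $\Q_p^2$ in which $z$ is primitive are the vertices of the tree of $SL_2(\Q_p)$, two being adjacent when one has index $p$ in the other \cite[II.1]{S}. A vertex $K$ has $p$ larger neighbors and one smaller neighbor, namely $\Z_pz+pK$. The sequence $L_0,L_1,\dots$ is a walk in this tree. The vertices it visits form a finite subtree $T$, which has a least element $L_*$ and is closed under intersection. For $K\in T$ put
\[
d(K)=\log_p[K:L_*],\qquad\tau(K)=\max\{t_j:L_j=K\}.
\]
Let $D$ be the number of vertices with $d(K)=1$.

For $K_1,K_2,K_3\in T$, not necessarily distinct, write $d_i=d(K_i)$, $\tau_i=\tau(K_i)$ and $d_{il}=d(K_i\cap K_l)$. Taking maxima over all choices, put
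\begin{gather*}
t=\max\tau_1,\qquad r=\max(\tau_1-d_1),\qquad\rho=\max\big(\min(d_1,d_2)-d_{12}\big),\\
s_1=\max\big(\min(\tau_1,\tau_2)-d_{12}\big),\\
s_2=\max\ \min(d_1-d_{12}-d_{13},\ d_2-d_{12}-d_{23},\ d_3-d_{13}-d_{23}),
\end{gather*}
and $s=\max(s_1,s_2)$. Then $0\le r\le s$. With $\varphi$ denoting Euler's function, put
\[
\ell=\begin{cases}(p+1-D)p^{s-1}&\text{if }r=0<s,\\ p^{s-r}&\text{otherwise,}\end{cases}
\qquad
\iota=\begin{cases}\gcd(3,\varphi(p^\rho))&\text{if }t=0,\\ \varphi(p^{\min(\rho,t)})&\text{if }t>0,\ p\ne3,\\ \varphi(3^{\min(\rho,t+1)})&\text{if }t>0,\ p=3.\end{cases}
\]
Note that $\rho=0$ exactly when $T$ is totally ordered by inclusion. In that case $s=r$ and $\ell=\iota=1$.

\begin{lem}\label{walk}
Let $E$ be the number of edges of $T$, and let $I$ be the sum of $t_0$ and all the positive differences $t_{j+1}-t_j$. Then $E+I\le k$.
\end{lem}

\begin{proof}
Let $p^{e_j}$ be the exponent of $P_0/P_j$. Then $e_j+t_j\le k$, because $qP_0\subseteq p^{t_j}P_j$. We use the identity $\omega_{j+1}(py,y')=\omega_j(y,y')$ for $y\in P_j$ and $y'\in P_{j+1}$.

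If $P_{j+1}=P_j$, then $e_{j+1}=e_j$ and $t_{j+1}\ge t_j$. If $P_{j+1}=pP_j$, then $e_{j+1}=e_j+1$ and $t_{j+1}=\max(t_j-1,0)$. If the index is $p$, then $t_{j+1}=t_j$, and $e_{j+1}$ is $e_j+1$ or $e_j$ according as the walk moves away from $L_0$ or toward it.

So $e_j+t_j$ starts at $t_0$ and never decreases. It records every increase of $t_j$ and every step away from $L_0$. Each edge of $T$ is first crossed in that direction.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a nonabelian $p$-group of central type with cyclic commutator subgroup. Compute $\ell$ and $\iota$ from any one nondegenerate class. Then $\Aut(G)$ has exactly $\ell\iota$ orbits on the nondegenerate classes in $H^2(G,\C^\times)$.
\end{thm}

\begin{proof}
In the first four steps $G$ is ordinary, and we write $\Sigma_j=\Sigma_j(A)$.

\medskip{\bf (I)} We first reduce to an action on $W$. The function $F'$ of any based class is linear in $v$, so $F'=\langle v,z'\rangle$ for a unique $z'\in W$. Let $S$ be the set of $z'\in W$ such that
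\[
\{(\langle v,z'\rangle,n):(v,n)\in\Sigma_j\}=\Ann(N_j)\times N_j\quad\text{for all }j .
\]
Let $\Gamma$ be the group of $\delta\in GL(W)$ such that $(v,n)\mapsto(\delta^*v,n\det\delta)$ preserves every $\Sigma_j$. Here $\delta^*$ is the transpose of $\delta$.

\emph{The vectors $z'$ that occur are those of $S$, except that in type I we must add the condition $z'\equiv z\pmod2$.}

Necessity follows from (\ref{iso}) and Corollary~\ref{indep}. Conversely, take such a $z'$ and complete $F'$ to $v'=(F',g')=\gamma v$ with $\gamma\in SL_2(R)$. By Lemma~\ref{match}, applied to the maps $F'$ and $f$ on $A$, there is an automorphism $\phi$ of $A$ with $\phi(z)=z$ and $f\phi=F'$. Put $\omega'=\phi^*\omega$, and define $w'$ by $\omega'(w',\cdot)=g'/q$. Then $(A,\omega',z,w')$ is an ordinary datum with coordinates $v'$.

The new datum is of type I if and only if the old one is. If either is of type II, then (\ref{iso}) forces $F'\equiv F\pmod2$, and both are of type II. Let $G_1$ be the group that Proposition~\ref{datum}(b) attaches to the new datum. By Proposition~\ref{compare}, $\Sigma_j(G_1)$ is the image of $\Sigma_j(G)$ under $\gamma$. Both groups have center $Z$. So Lemma~\ref{match} gives an isomorphism $G\to G_1$ that fixes $z$ and matches the coordinates. The class of $G_1$ pulls back to a class with function $F'$.

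\emph{The automorphisms of $G$ induce exactly the elements of $\Gamma$, except that in type I we must add the condition $\delta z\equiv z\pmod2$. The effect of $\delta$ on $z'$ is}
\begin{equation}\label{action}
z'\mapsto(\det\delta)\,\delta z' .
\end{equation}

Indeed, let $\phi\in\Aut(G)$ send $z$ to $z^\lambda$. By Lemma~\ref{basic}(b), $v\phi=\delta^*v$ for some $\delta$ of determinant $\lambda$. Clearly this pair preserves all $\Sigma_j(G)$. Conversely, by Lemma~\ref{match} every such pair comes from an automorphism. Proposition~\ref{compare} converts the condition on the $\Sigma_j(G)$ into the stated one. Finally, the pullback of a class with base $u'$ has base $u'^\lambda$, and its function is $\lambda F'\phi$. This is (\ref{action}).

\emph{Two based classes with the same $z'$ lie in one orbit.}

Use the same $x$ for both classes. Their data then have the same sets $\Sigma_j$ and the same group $Z$. They are isomorphic by Proposition~\ref{witt}, and Lemma~\ref{unique} applies.

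A change of base multiplies $z'$ by an element of $1+\varepsilon R$, and the inner automorphisms produce all these multiples. So, outside type I, the orbits of classes correspond bijectively to the orbits of $\Gamma$ on $S$ under (\ref{action}).

In type I we have $W_k=0$, so $P_j=p^jP_0$ for $j\le k$. Thus $T$ is a point and $\ell\iota=1$. The next steps will then show that $\Gamma$ is transitive on $S$. An element taking $z$ to $z'\equiv z\pmod 2$ fixes $z$ modulo $2$, so $o(G)=1$. In all cases it therefore remains to show that $\Gamma$ has $\ell\iota$ orbits on $S$.

\medskip{\bf (II)} We describe $S$ and $\Gamma$ by lattices. Replace them by their preimages in $P_0$ and $GL(P_0)$. This does not change the number of orbits, because the matrices of determinant $1$ congruent to $1$ modulo $q$ are transitive on the lifts of a primitive vector.

The set $\Sigma_j$ consists of the pairs $(v,n)$ with $n\in N_j$ and $\langle v,\cdot\rangle/q=\omega_j(nz,\cdot)$ on $W_j$. Let $p^i$ be the order of $z$ modulo $W_j$, so that $P_j=p^iL_j$. The $j$-th condition defining $S$ says that $z'$ also has order $p^i$ modulo $W_j$, and that $\omega_j(p^iz,p^iz')=0$.

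The $j$-th condition defining $\Gamma$ says that $\delta P_j=P_j$, and that
\[
\omega_j(p^iz,\delta y)=(\det\delta)\,\omega_j(p^iz,y)\qquad\text{for }y\in P_j .
\]
The right side equals $\omega_j(p^i\delta z,\delta y)$. So this equation means that $p^i(\delta z-z)$ lies in the radical of $\omega_j$.

Let $O$ be the ring of endomorphisms preserving every $K\in T$, and let $M=\bigcap_{K\in T}p^{\tau(K)}K$. We have shown that
\begin{align*}
S&=\{z':\ z'\text{ is primitive in }K\text{ and }z'\in\Z_pz+p^{\tau(K)}K\text{ for all }K\in T\},\\
\Gamma&=\{\delta\in O^\times:\ \delta z-z\in M\}.
\end{align*}
Every $z'\in S$ is a unit multiple of $z$ modulo each $p^{\tau(K)}K$. Hence $z$ may be replaced by $z'$ in the description of $\Gamma$.

\medskip{\bf (III)} We count the orbits on the lines spanned by vectors of $S$. Fix $z'\in S$ and a basis $z',w'$ of $L_*$. Each $K\in T$ has a basis
\[
z',\quad p^{-d(K)}(w'+\xi_Kz'),
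\]
where $\xi_K\in\Z_p$ is determined modulo $p^{d(K)}$. We have $\val(\xi_1-\xi_2)\ge d_{12}$, with equality if $K_1$ and $K_2$ are incomparable.

A vector $\alpha z'+\gamma w'$ lies in $p^{\tau(K)}K$ if and only if
\[
\val\gamma\ge\tau(K)-d(K)\quad\text{and}\quad\val(\alpha-\gamma\xi_K)\ge\tau(K).
\]
Finitely many $p$-adic balls have a common point as soon as they meet in pairs. So the coordinates $\gamma$ of the vectors of $M$ form the ideal $p^{s_1}\Z_p$.

Next let $\delta z'=\alpha z'+\gamma w'$ and $\delta w'=\beta z'+\eta w'$, with coefficients in $\Z_p$. Then $\delta$ preserves $K$ if and only if
\begin{equation}\label{quad}
\beta+(\alpha-\eta)\xi_K-\gamma\xi_K^2\in p^{d(K)}\Z_p .
\end{equation}
Fix $\gamma\in\Z_p$ and regard this as a system in the unknowns $\beta,\ \alpha-\eta\in\Q_p$. We list $L_*$ twice, with $\xi=0$ and $\xi=1$, which forces the solutions to be integral. We choose all the $\xi_K$ distinct.

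Two of the rows $p^{-d(K)}(1,\xi_K)$ generate the lattice spanned by all of them. Any two solutions of these two congruences differ by a vector on which every row is integral. Hence the system is solvable if and only if each subsystem of three congruences is solvable. By Lagrange interpolation, the condition for three congruences is
\[
\val\gamma\ge\min_i\Big(d_i-\sum_{l\ne i}\val(\xi_i-\xi_l)\Big).
\]
For pairwise incomparable vertices the right side is the minimum in the definition of $s_2$. Otherwise both minima are at most $0$. Therefore $Oz'=\Z_pz'+p^{s_2}L_*$. Putting $Y=Oz'\cap M$, we get
\[
\Z_pz'+Y=\Z_pz'+p^sL_* .
\]

We claim that the orbit of the line of $z'$ consists of the lines of all $z''\in S$ lying in this lattice. One inclusion holds because $\delta z'\in z'+Y$ for $\delta\in\Gamma$.

For the other, write $z''=\alpha z'+y$ with $y\in Y$. If $t=0$, then $z'\in Y$. If $t>0$, then $y\in pK$ for some $K\in T$, so $\alpha$ is a unit. In either case we may rescale so that $z''\in z'+Y$. Thus $z''=\delta z'$ for some $\delta\in O$, and it suffices to find an invertible such $\delta$.

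If $\rho>0$, some $K\in T$ has two larger neighbors in $T$. They give two $\delta$-stable lines in $K/pK$, and neither line contains $z'$ or $z''$. So both eigenvalues of $\delta$ on $K/pK$ are nonzero. If $T$ is a point, then $O={\rm End}(L_*)$ and there is nothing to prove. If $T$ is a longer chain, choose $w'$ so that all $\xi_K=0$. The $z'$-coordinate of $z''$ is then a unit, and we take $\beta=0$, $\eta=1$. This proves the claim.

The orbits of lines thus correspond to the lattices $\Z_pz'+p^sL_*$ with $z'\in S$. By (II), $S$ consists of the primitive vectors of $L_*$ that lie in $\Z_pz+p^rL_*$ and avoid $D$ of the lines of $L_*/pL_*$. The line of $z$ is not among these $D$. Hence there are $\ell$ such lattices.

\medskip{\bf (IV)} We determine how the stabilizer of a line acts on it. Put $U_0=\Z_p^\times$ and $U_i=1+p^i\Z_p$ for $i>0$. Take $\gamma=0$ in (\ref{quad}), with $\alpha$ and $\eta$ units. The condition $\delta z'-z'\in M$ says that $\alpha\in U_t$. Comparing the congruences in pairs, we see that a suitable $\beta$ exists if and only if $\eta/\alpha\in U_\rho$.

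Under (\ref{action}), $\delta$ multiplies $z'$ by $\alpha^2\eta$. These multipliers form the group $U_t^3U_\rho$. For $t>0$ the group $U_t^3$ is $U_t$ if $p\ne3$, and is $U_{t+1}$ if $p=3$. So $U_t^3U_\rho$ has index $\iota$ in $U_0$. This completes the ordinary case.

\medskip{\bf (V)} Let $G$ be exceptional. Then $t_0=k-1$, so $T$ has at most one edge by Lemma~\ref{walk}, and $\ell\iota=1$. We must show that $o(G)=1$.

We first show that the isomorphism type of $(H,z,g|_H)$ determines that of $(H,z,g|_H,\omega)$. Each $P_j$ is a multiple of $P_0$ or of one fixed sublattice of index $2$. After replacing $w$ by $w+z$ if necessary, each $W_j$ is therefore generated by a multiple of $z$ and a multiple of $w$. So $v(A[2^j])$ contains $\Ann(N_j)\times0$.

By (\ref{iso}), $\Sigma_j(A)$ is now the sum of the subgroup $(\Ann(N_j)\times0)\times0$ and the set of pairs coming from $H$. The latter set also determines $N_j$. So Proposition~\ref{witt} gives our assertion. By Lemma~\ref{unique}, it remains to show that the isomorphism type of $(H,z,g|_H)$ does not depend on the class.

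Choose $y\in H$ with $g(y)=1$, and put $e=2y-z\in Z$. The triple is determined by $Z$, its element $\frac q2z$, and the class of $e$ modulo $2Z$. Replacing $u$ by $\zeta^{q/4}u$ keeps $\varepsilon=2$, multiplies $g|_H$ by $1+q/2$, and adds $\frac q2z$ to $e$. So it suffices to consider the image $\bar e$ of $e$ in $\bar Z/2\bar Z$, where $\bar Z=NZ/N$.

The group $\bar Z$ has index $2$ in the symplectic group $B=H/N$, and $\bar e$ is the class of this extension. Since $B$ has even rank, $\bar e=0$ if and only if $\bar Z$ has odd rank. This condition depends only on $G$. Assume then that $\bar e\ne0$, so that $B[2]\subseteq\bar Z$.

Let $y'$ and $\bar e'$ belong to a second class. Since $y'$ centralizes $N$, we have $F(y')\in\{0,q/2\}$. If $y'$ acts as $\sigma(F(y'),\beta)$, then (\ref{compose}) gives $\omega(y'^2,\cdot)=2\beta$.

Suppose $h\in H$ and $2h=nz$. Then $h\in NZ$, so $g(h)$ is even. Since $2g(h)=2n$ and $4$ divides $q$, the number $n$ is even. Hence $2\beta(h)=nF(y')/q=0$. Thus the image of $y'^2$ in $B$ is orthogonal to $B[2]$, and so it lies in $2B$. It follows that $\bar e'$ is $0$ or $\bar e$. It is not $0$, so $\bar e'=\bar e$.
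\end{proof}

\begin{cor}\label{criterion}
In the setting of Theorem~\ref{main}, the action is transitive if and only if both of the following hold.

(a) Either $s=r$, or $(r,s,D)=(0,1,p)$.

(b) Either $\rho=0$, or $t=0$ and $3\nmid\varphi(p^\rho)$, or $p=2$ and $\min(\rho,t)=1$.\qed
\end{cor}

The next corollary contains \cite[Theorem 18]{AHN}. One of the two nonabelian families on the list $\Lambda$ is that of (c). The other consists of $2$-groups satisfying (b).

\begin{cor}\label{list}
Let $G$ be a $p$-group of central type with cyclic commutator subgroup.

(a) If $G_2$ is any abelian group of central type, then $o(G\times G_2)=o(G)$.

(b) If $[G,G']=(G')^p$, then $o(G)=1$.

(c) Let $G=C_{p^n}\rtimes C_{p^n}$, with a generator acting by the power $1+p^m$, where $1\le m<n$ and $m\ge2$ if $p=2$. Then $o(G)=1$.
\end{cor}

\begin{proof}
We may assume that $G$ is nonabelian and that $G_2$ is a $p$-group.

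(a) A product class has the datum $A\perp G_2$, with the same $W_j$ and $\omega_j$.

(b) Here $t_0=k-1$, so $E\le1$ by Lemma~\ref{walk}, and $\rho=0$.

(c) Let $A=(\Z/p^n)^2$ have basis $x_0,y$ with $\omega(x_0,y)=p^{-n}$. Put $z=p^my$ and $w=p^mx_0$. The group given by (\ref{model}) is $G$. Each $W_j$ is a multiple of $W=p^mA$, so $T$ is a point.
\end{proof}

Let $Q(U_{G,c})$ be the universal central simple graded algebra of \cite{AHN}. It is the ring of central quotients of the free graded algebra modulo the graded identities of $\C^cG$, taken over their field of definition.

\begin{cor}\label{galois}
In the setting of Theorem~\ref{main}, the group $\Aut(G)\times\Aut(\C)$ has exactly $\ell$ orbits on the nondegenerate classes. If $\ell=1$, the rings $Q(U_{G,c})$ are all isomorphic.
\end{cor}

\begin{proof}
Field automorphisms multiply $F$ by arbitrary units. So the first assertion is step (III) above, or is trivial when $\ell\iota=1$. For the second we argue as in \cite[Corollary 19]{AHN}. A pair of automorphisms acts on the degrees of the variables and on the coefficients, and it carries one ideal of graded identities to the other.
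\end{proof}

\section{The range of transitivity.}

We begin by constructing data with a prescribed tree.

\begin{lem}\label{realize}
Let $P_0\supseteq P_1\supseteq\cdots$ be lattices in $\Q_p^2$ with $pP_j\subseteq P_{j+1}$ and with $P_j=qP_0$ for large $j$. Let $a\ge0$. Then $W=P_0/qP_0$ embeds in a symplectic $p$-group that gives these $P_j$ and has
\[
t_j=\max\big(0,\ \log_p[P_j:P_a]-(a-j)\big)\ \text{ for }j\le a,\qquad t_j=0\ \text{ for }j>a .
\]
\end{lem}

\begin{proof}
For each $j$, up to the first with $P_j=qP_0$, embed $P_0/P_j$ in an isotropic subgroup $(\Z/p^j)^2$ of a symplectic group $(\Z/p^j)^4$. Add the plane $p^{-a}P_a/P_a$ with the form $p^a\det$, where $\det$ is unimodular on $P_a$. Map $W$ diagonally into the orthogonal sum.

If $y\in P_l$ and $j\ge l$, then $p^{j-l}y\in P_j$. So the image of $y$ is divisible by $p^l$ in every summand. In the summands $(\Z/p^j)^4$ the division can be done inside the isotropic subgroup. The $l$-th summand shows that no other $y$ has this property. Only the plane contributes to $\omega_l$, and its contribution is $p^{a-l}\det$ for $l\le a$ and zero for $l>a$.
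\end{proof}

When $t_0=0$, any basis $z,w$ of $W$ gives an ordinary datum with $\varepsilon=0$. Proposition~\ref{datum}(b) then gives a group of central type with central commutator subgroup $C_q$.

We give three examples. Let $e_1,e_2$ be a basis of $P_0$, and put
\[
z=e_1+e_2,\qquad K=\langle e_1,pe_2\rangle,\qquad K'=\langle pe_1,e_2\rangle .
\]
In each example we list $P_0,P_1,\dots$ up to some point and continue by $P_{j+1}=pP_j+qP_0$. In each case $L_*=P_0$ and $t_0=0$.

\medskip{\bf (i)} Let $k\ge2$. Take the chain $P_0,K,pP_0,pK'$ and $a=0$. The tree consists of $L_*$ and two neighbors, with $\rho=1$ and $t=s=0$. So $o(G)=\gcd(3,p-1)$.

\medskip{\bf (ii)} Let $k\ge3m$ with $m\ge1$. By steps of index $p$ go from $P_0$ to $\langle e_1,p^me_2\rangle$, then to $p^mP_0$, and then to $p^m\langle p^me_1,e_2\rangle$. Stay there for $m$ steps, and then multiply by $p$ at each of the next $m$ steps. Take $a=5m$. Then $\rho=t=m$, so $o(G)\ge\varphi(p^m)$. In particular $o(G)$ is unbounded for each $p$.

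\medskip{\bf (iii)} Let $k\ge5$. Take $a=9$ and the chain
\[
P_0,\ K,\ K,\ K,\ pK,\ p^2P_0,\ p^2K',\ p^2K',\ p^3K',\ p^4K' .
\]
The numbers $t_0,\dots,t_9$ are $0,0,1,2,1,1,1,2,1,0$. The tree is that of (i), with $\tau=1$ at $L_*$ and $\tau=2$ at both neighbors. So $r=\rho=1$ and $s=t=2$, which gives $o(G)=p(p-1)$.

\begin{thm}\label{range}
Let $N$ be a finite abelian group. The following are equivalent.

(a) For every group $G$ of central type with $G'\cong N$, the group $\Aut(G)$ is transitive on the nondegenerate classes.

(b) The group $N$ is cyclic and its order satisfies (\ref{bounds}).
\end{thm}

\begin{proof}
Assume (b). We may suppose that $G$ is a nonabelian $p$-group with $\rho>0$. Then $E\ge2$, so $k\ge2$ by Lemma~\ref{walk}. If $k=2$, then $I=0$ and $T$ is the tree of example (i), with $t=0$. So $o(G)=\gcd(3,p-1)=1$.

There remains the case $p=2$, $k\le4$. If $\min(\rho,t)\ge2$, then $E\ge4$ and $I\ge2$, which contradicts Lemma~\ref{walk}. So $\iota=1$. To prove that $\ell=1$ we may assume $s>r$.

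Suppose first that $s=s_2$. Then $T$ has three pairwise incomparable vertices. A vertex has only two larger neighbors, so $E\ge4$, and therefore $E=4$ and $t=0$. The tree consists of $L_*$, its two larger neighbors, and the two larger neighbors of one of these. Hence $(r,s,D)=(0,1,2)$ and $\ell=1$.

Suppose next that $s=\min(\tau_1,\tau_2)-d_{12}$. Since $s>r$, the vertices $K_1$ and $K_2$ are incomparable, so $E\ge d_{12}+2$. Between the steps at which $\tau_1$ and $\tau_2$ are attained, the walk passes through $K_1\cap K_2$. There it has $t_j\le r+d_{12}$. Hence $I\ge(s+d_{12})+(s-r)$, and Lemma~\ref{walk} gives
\[
4\ge2+2d_{12}+s+(s-r).
\]
This forces $d_{12}=r=0$ and $s=1$. Then $D=2$, and again $\ell=1$.

For the converse we use one group $G_q$ for each prime power $q$. Let $H$ be the abelian group generated by $y,z,w$ with relations $qz=qw=0$ and $qy=\theta z$. Let $\omega$ have radical $\langle z\rangle$, with $\omega(w,y)=1/q$. Put
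\[
g(y)=1,\quad g(z)=g(w)=0,\qquad\beta(z)=1/q,\quad\beta(y)=\theta/q^2,\quad\beta(w)=0 .
\]
By (\ref{qth}), $\sigma(1,\beta)$ has order $q$. Its semidirect product with $\tilde H$ defines a group $G_q$ with a nondegenerate class. The commutator subgroup is $\langle z\rangle\cong C_q$, and $\langle w\rangle$ is a direct factor. The class is trivial on the center $\langle z,w\rangle$.

Suppose $N$ is cyclic and violates (\ref{bounds}) at $p$. Take example (i), example (ii) with $m=1$, or example (iii), according as $p\equiv1\pmod3$, $p$ is another odd prime, or $p=2$. Multiplying by groups $G_q$ for the remaining primes gives $G'\cong N$ and $o(G)>1$.

Finally suppose $N$ is not cyclic. Write $N=\prod C_{q_i}$ with prime powers $q_i$, where $q_1$ and $q_2$ are powers of the same prime $p$. Let $G=\prod G_{q_i}$. The product class is nondegenerate, and it is trivial on the center of $G$. For $i=1,2$ let $\psi_i:G\to\Z/p$ be the $w_i$-coordinate modulo $p$. Multiply the product class by the cocycle $(a,b)\mapsto\ee(\psi_1(a)\psi_2(b)/p)$.

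The new class is nontrivial on the center. The group $G$ still permutes the primitive idempotents of the subalgebra $\C^cN$ transitively, with stabilizer $\prod H_i$. On $\prod H_i/N=\bigoplus\langle y_i,w_i\rangle$ the commutator form is changed only in the value $\omega(w_1,w_2)$. Pairing first with the $y_i$ and then with the $w_i$ shows that this form is still nondegenerate. As in Lemma~\ref{basic}(c), the new class is therefore nondegenerate. Since the center is characteristic, the two classes lie in different orbits.
\end{proof}

\end{document}
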